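\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Lorentzian transport and the light cone]{A gradient estimate for Lorentzian optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study optimal transport between compact Cauchy surfaces for the Lorentzian cost $\ell^q$, $0<q\le1$. Suppose the densities are positive and H\"older continuous with exponent $q/(2-q)$. If some coupling stays away from the light cone, we prove that every optimal coupling does, and that the dual problem has a Lipschitz solution. The exponent is sharp. We assume no curvature bound, only a condition on the redshift which holds in conformally stationary spacetimes and, in any spacetime, for nearby Cauchy surfaces. The same estimate keeps optimal plans for the relativistic heat cost on a convex domain uniformly below the speed of light.
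\end{abstract}
\maketitle

\section{Introduction}

Mass transport with a finite speed of propagation was proposed by Brenier \cite{Br}, and a theory on spacetimes was developed by Suhr \cite{Su} and McCann \cite{McC}. The cost is finite on the light cone but has infinite slope there. The usual estimates for potentials therefore apply only if the optimal coupling keeps a positive distance from the cone. McCann makes this a hypothesis, called $q$-separation. It is automatic if all pairs of points in the two supports are timelike related, but in general it is a property of the unknown optimizer. Here we characterize it in terms of the marginals, for regular densities on Cauchy surfaces.

Let $(M,g)$ be a smooth connected globally hyperbolic spacetime of dimension $n+1\ge2$. Let $X$ and $Y\subset I^+(X)$ be smooth compact spacelike Cauchy hypersurfaces, carrying probability measures $\mu$ and $\nu$. Write $J\subset X\times Y$ for the set of causally related pairs and $\ell$ for the time separation, extended by zero off $J$. Given $0<q\le1$, a coupling $\pi$ of $\mu$ and $\nu$ is \emph{optimal} if it maximizes
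\begin{equation}\label{problem}
\int\frac{\ell^q}{q}\,d\pi
\end{equation}
among \emph{causal} couplings, those supported in $J$. A \emph{dual solution} is a pair of continuous functions with
\begin{equation}\label{dual}
u(x)-v(y)\ge\ell(x,y)^q/q\quad\text{on }J
\end{equation}
for which $\int u\,d\mu-\int v\,d\nu$ is the maximum of \eqref{problem}. Equality then holds in \eqref{dual} on the support of every optimal coupling. A coupling is \emph{uniformly timelike} if $\ell\ge\delta$ on its support for some $\delta>0$. The pair $(\mu,\nu)$ is \emph{strictly timelike} if it has such a coupling, optimal or not.

In this setting the known result reads as follows \cite[Theorems 2.8 and 2.12]{KS}.

\begin{theorem}[Kell--Suhr]
Let $q=1$, let $\mu$ have a positive density on $X$, and let $(\mu,\nu)$ be strictly timelike. Then the dual problem is solvable in a weak sense, by a potential which is finite on $X$, and optimal couplings give no mass to $\{\ell=0\}$.
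\end{theorem}

This extends work on relativistic costs in Euclidean space \cite{BP,BPP,LPZ}. For $q<1$ and measures absolutely continuous in spacetime, Metsch \cite{Me} proves that weak potentials are locally semiconvex on an open set of full measure. All of these conclusions allow an exceptional set. Indeed Kell and Suhr give a strictly timelike pair whose optimal coupling reaches the light cone, with a potential that is not Lipschitz \cite[Section 3.2]{KS}. Their target measure is built from a prescribed rough potential. To our knowledge it has remained open whether regular densities can behave in this way, even for smooth densities in a flat spacetime.

We need one geometric assumption. A \emph{norm} on a cotangent bundle will mean a function $F$ which is smooth and positive off the zero section, positively homogeneous of degree one, and such that $F^2$ has positive definite Hessian on the fibres. For a future directed geodesic $\gamma$ from $X$ to $Y$, let $P\in T^*X$ and $\bar P\in T^*Y$ be the restrictions of $g(\dot\gamma,\cdot)$ at its two ends. We assume that suitable norms remove the redshift:
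\begin{equation}\tag{R}
\begin{gathered}
\text{there are norms $F$ on $T^*X$ and $\bar F$ on $T^*Y$ with}\\
F(P)=\bar F(\bar P)\ \text{ for every null geodesic from $X$ to $Y$.}
\end{gathered}
\end{equation}
This holds for all $X,Y$ if $M$ is conformally stationary, and in every $M$ if $Y$ is close to $X$; see Proposition \ref{examples}.

\begin{theorem}\label{main}
Assume {\rm(R)}, and let $0<q\le1$ and $\alpha=q/(2-q)$. Suppose $\mu$ and $\nu$ have positive densities of class $C^{0,\alpha}$ and admit a causal coupling. The following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(\mu,\nu)$ is strictly timelike.
\item[(ii)] For each nonempty compact $A\subset X$, either $Y\subset I^+(A)$ or $\nu(I^+(A))>\mu(A)$.
\item[(iii)] Every optimal coupling is uniformly timelike.
\item[(iv)] There is a Lipschitz dual solution.
\end{enumerate}
When they hold, the dual solution in {\rm(iv)} has $u$ semiconvex and $v$ semiconcave on all of $X$ and $Y$, and $(\mu,\nu)$ is $q$-separated.

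For every $n$, $q$ and $0<\alpha'<\alpha$, there are positive $C^{0,\alpha'}$ densities on two time slices of a flat $\R\times\mathbb T^n$ for which {\rm(i)} holds and {\rm(iii)} fails.
\end{theorem}

Remark: The lower bound for $\ell$ in (iii) depends only on the geometry, on $q$, on the H\"older norms and lower bounds of the densities, and on the number $\delta$ provided by (i). Cut points and conjugate points are allowed. We do not know whether (R) can be dropped for distant Cauchy surfaces in an arbitrary spacetime.

For $q=1$ and slices at unit distance in Minkowski space, the optimal map is $x+Du/\sqrt{1+|Du|^2}$. The transport equation is then a fully nonlinear relative of the prescribed mean curvature equation, and Theorem \ref{main} is a counterpart of the gradient bound of Bombieri, De Giorgi and Miranda \cite{BDM}. We borrow from Korevaar's proof \cite{Ko} the weight $e^{Ku}$. But we cannot differentiate the equation, which has singular solutions even with constant data \cite{Wu}. Instead we use the divergence structure of its linearization along a deformation of the map (see \cite[Section 3]{W} for the smooth case). As in the five gradients inequality \cite{DMSV,Ca,DMR}, monotone deformation fields lead to an integral inequality that survives singularities. The new point is a pair of fields, depending on the values of the potentials, for which this inequality is coercive near the light cone.

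Section 2 contains a second variation inequality and a penalization of the cost. The fields are constructed and Theorem \ref{main} is proved in section 3. Section 4 treats the relativistic heat cost.

\section{Preliminaries}

We use the following facts from causality theory \cite[Chapter 14]{ON}. The hypersurfaces $X$ and $Y$ are connected, and an inextendible causal geodesic meets each exactly once. The set $J$ is compact, $\ell$ is continuous on $X\times Y$, and each pair in $J$ is joined by a causal geodesic of length $\ell$, which we call maximizing.

Lengths, Hessians and volumes on $X$ and $Y$ refer to the induced metrics. The densities of $\mu$ and $\nu$ are $\rho$ and $\bar\rho$, and in general a bar marks an object on $Y$. Unless we say otherwise, positive constants $c,C$ and the symbol $O(\cdot)$ depend only on the data listed in the Remark above.

\subsection{Geodesics and second variation}

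Let $\mathcal G$ be the space of future directed causal geodesics $\gamma:[0,1]\to M$ with $x=\gamma(0)\in X$ and $y=\gamma(1)\in Y$. On $\mathcal G$ we have $x,y,P,\bar P$ and
\[
\sigma=-\tfrac12g(\dot\gamma,\dot\gamma)\le\tfrac12\ell(x,y)^2,
\]
with equality for maximizing geodesics.

Let $\mathbf n$ be the future unit normal of $Y$. For $z\in T_yY$ with $|z|\le1$, the geodesic with velocity $\mathbf n+z$ at $y$ crosses $X$ transversally at a parameter $-\theta(y,z)<0$, and $\theta$ is smooth. This identifies $\mathcal G$ with the closed unit ball bundle of $Y$, with
\[
\sigma=\tfrac12\theta^2(1-|z|^2),\qquad\bar P=\theta z^\flat.
\]
Thus $\mathcal G$ is a compact manifold whose boundary consists of the null geodesics. For a small $\sigma_0>0$, the collar $\{\sigma\le\sigma_0\}$ has coordinates
\[
(y,\omega,\sigma)\in\{\bar F=1\}\times[0,\sigma_0],\qquad\omega=\bar P/\bar F(\bar P).
\]
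On the collar $F(P)$ and $\bar F(\bar P)$ are smooth and positive, and (R) gives
\begin{equation}\label{match}
\bar F(\bar P)/F(P)=1+O(\sigma).
\end{equation}

\begin{lemma}\label{twopoint}
Let $f$ be smooth on $(0,\infty)$ with $f'>0$. Let $u,v$ be continuous with $u(x)-v(y)\ge f(\ell^2/2)$ wherever $\ell>0$. Call $(x,y)$ a contact pair if $\ell(x,y)>0$ and equality holds.

{\rm(a)} Suppose $u$ and $v$ have second order Taylor expansions at the points of a contact pair $(x,y)$. For a maximizing geodesic from $x$ to $y$, put $r=f'(\sigma)$, $p=rP$ and $\bar p=r\bar P$. Then $du=p$, $dv=\bar p$, and for all $\xi\in T_xX$ and $\bar\xi\in T_yY$,
\begin{equation}\label{hess}
\nabla^2u(\xi,\xi)-\nabla^2v(\bar\xi,\bar\xi)\ge\frac{f''(\sigma)}{r^2}\big(p(\xi)-\bar p(\bar\xi)\big)^2-Cr\big(|\xi|^2+|\bar\xi|^2\big).
\end{equation}
The constant $C$ depends only on the geometry.

{\rm(b)} Suppose every point of $X$ and of $Y$ belongs to a contact pair with $\ell\ge\ell_0$, where $\ell_0>0$ is fixed. Then $u$ is semiconvex, $v$ is semiconcave, and both are Lipschitz.
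\end{lemma}

\begin{proof}
Let $\gamma$ be a maximizing geodesic joining a contact pair. Let $x_h$ and $y_h$ be the geodesics of $X$ and $Y$ with initial velocities $\xi$ and $\bar\xi$. Let $U$ be the field along $\gamma$ which interpolates linearly between $\xi$ and $\bar\xi$ in a parallel frame. Choose a variation $\gamma_h$ with variation field $U$ and endpoints $x_h,y_h$, and put $e(h,\tau)=-\frac12g(\dot\gamma_h,\dot\gamma_h)(\tau)$. Since $\nabla_\tau U$ is parallel,
\[
e(0,\tau)=\sigma,\qquad\partial_he(0,\tau)=-g(\nabla_\tau U,\dot\gamma)=P(\xi)-\bar P(\bar\xi)
\]
are both independent of $\tau$. For small $h$ the curve $\gamma_h$ is timelike, and therefore
\[
\tfrac12\ell(x_h,y_h)^2\ge\tilde\sigma(h):=\Big(\int_0^1\sqrt e\,d\tau\Big)^2=\int_0^1e\,d\tau+O(h^4).
\]
The $O(h^4)$ term may depend on $\gamma$, but it does not affect two derivatives at $h=0$. So $\tilde\sigma'(0)=P(\xi)-\bar P(\bar\xi)$, and $\tilde\sigma''(0)$ is given by the second variation of energy. That formula involves only $U$, $\nabla_\tau U$, $\dot\gamma$, the curvature of $M$ and the second fundamental forms of $X$ and $Y$. As $\mathcal G$ is compact,
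\[
|\tilde\sigma''(0)|\le C(|\xi|^2+|\bar\xi|^2).
\]
The function $u(x_h)-v(y_h)-f(\tilde\sigma(h))$ has a minimum at $h=0$, which gives (a).

For (b), take $\bar\xi=0$. Along each unit speed geodesic of $X$, the function $u$ has at every point a smooth lower support function whose second derivative is bounded below by a fixed constant. Hence $u$ is semiconvex, and so Lipschitz on the compact manifold $X$. The argument for $v$ is the same.
\end{proof}

\subsection{A penalized cost}

For $0<\e\le1$, define $f_\e$ on $(0,\infty)$ in terms of a parameter $r\in(0,\infty)$:
\begin{equation}\label{param}
\sigma=\tfrac12r^{-1-\alpha}+\e r^{-1},\qquad f_\e(\sigma)=\tfrac1qr^{-\alpha}-\e\log r.
\end{equation}
Since $\alpha/q=(1+\alpha)/2$, we have
\begin{equation}\label{beta}
f_\e'=r,\qquad f_\e''=-\frac{r^2}{\beta},\qquad\text{where}\quad\beta=\beta_0+\e,\quad\beta_0=\frac{1+\alpha}2\,r^{-\alpha}.
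\end{equation}
Put $L_\e=f_\e(\ell^2/2)$ where $\ell>0$, and $L_\e=-\infty$ elsewhere. For $\e=0$, formula \eqref{param} would give $r=\ell^{q-2}$ and the cost $\ell^q/q$. For $\e>0$ it gives $r\ge\ell^{q-2}\ge c$. Thus
\begin{equation}\label{approx}
L_\e\le\ell^q/q+C\e,\qquad L_\e\to\ell^q/q\ \text{ on }\{\ell>0\}\text{ as }\e\to0.
\end{equation}
On each set $\{\ell\ge\ell_0>0\}$, $L_\e$ is bounded below uniformly in $\e$. For fixed $\e$ it tends to $-\infty$ as $\ell\to0$.

\begin{lemma}\label{bounded}
Suppose $(\mu,\nu)$ is strictly timelike. For each $\e$ there are a coupling $\pi_\e$, a semiconvex Lipschitz function $u_\e$ and a semiconcave Lipschitz function $v_\e$ such that $u_\e(x)-v_\e(y)\ge L_\e(x,y)$, with equality on $\spt\pi_\e$. Moreover $|u_\e|,|v_\e|\le C$ independently of $\e$.
\end{lemma}

\begin{proof}
Let $\pi_0$ be a coupling with $\ell\ge\delta$ on its support. Choose $h>0$ so that $\ell\ge\delta/2$ within distance $h$ of $\spt\pi_0$. Choose $C_0$ so that $L_\e\le C_0$ everywhere and $L_\e\ge-C_0$ on $\{\ell\ge\delta/2\}$.

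For $k\ge1$ the function $L^k=\max(L_\e,-k)$ is continuous. Kantorovich duality \cite[Theorem 5.10]{V} gives continuous $u,v$ with
\begin{equation}\label{conj}
u(x)=\max_y\,(v(y)+L^k(x,y)),\qquad v(y)=\min_x\,(u(x)-L^k(x,y)),
\end{equation}
and a coupling $\pi$ with $u-v=L^k$ on its support. Normalize $\int v\,d\nu=0$. Let $u_h(x)$ be the minimum of $u$ on the closed ball of radius $h$ about $x$. Integrating $u_h-v\ge-C_0$ against $\pi_0$ and $u-v\le C_0$ against $\pi$ gives
\[
-C_0\le\int u_h\,d\mu\le\int u\,d\mu\le C_0.
\]
Cover $X$ by finitely many open balls $B_i$ of radius $h/2$, and let $u_i=\inf_{B_i}u$. On $B_i$ we have $u_h\le u_i$, so $\int_{B_i}(u-u_i)\,d\mu\le2C_0$. If $B_i$ meets $B_j$, it follows that
\[
u_j\le u_i+2C_0/\mu(B_i\cap B_j).
\]
Since $X$ is connected, the numbers $u_i$ differ by at most $C$. Therefore $\int(u-\min u)\,d\mu\le C$, and $\min u\ge-C$. The same argument with the maximum of $v$ on balls gives $\max v\le C$. Now \eqref{conj} yields $|u|,|v|\le C_1$, with $C_1$ independent of $k$ and $\e$.

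Take $k>2C_1$. Every pair with $u-v=L^k$ then lies in $\{L_\e\ge-2C_1\}$. This is a compact subset of $\{\ell>0\}$ on which $L^k=L_\e$. Lemma \ref{twopoint}(b) completes the proof.
\end{proof}

\subsection{The redshift condition}

\begin{proposition}\label{examples}
Condition {\rm(R)} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $M$ has a timelike conformal Killing field.
\item[(b)] $M$ is arbitrary and $Y=X_\tau$ for small $\tau>0$, where $X_\tau$ is a smooth foliation by spacelike Cauchy hypersurfaces with $X_0=X$.
\item[(c)] $g=-d\tau^2+h_{ij}(\tau)dx^idx^j$ on an interval times $\mathbb T^n$, and $X,Y$ are time slices.
\item[(d)] $n=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\Xi$ be the field, taken future directed. Then $-g(\dot\gamma,\Xi)$ is constant along null geodesics. At $X$ it equals $b|P|-P(\Xi^\top)$, where $b>|\Xi^\top|$ is the normal component of $\Xi$. This is a norm of Randers type, and the same holds at $Y$.

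For the other cases, note that null geodesics define a homogeneous diffeomorphism $P\mapsto\bar P$ between the cotangent bundles with their zero sections removed. In (b) it depends smoothly on $\tau$ and is the identity at $\tau=0$. So it carries the Riemannian norm to a norm when $\tau$ is small. In (c) it preserves the components $P_i$, and we take their Euclidean norm. In (d) every smooth positive homogeneous function is a norm.
\end{proof}

\section{The gradient estimate}

Let $V(x,p,t)\in T_xX$ be a smooth field depending on a covector $p\in T_x^*X$ and a number $t$. We call $V$ \emph{monotone} if the symmetric part of $\partial_pV$ is nonnegative. At points where $u$ is twice differentiable, the chain rule for $V(x,du,u)$ gives the expression
\begin{equation}\label{div}
\Div V=\langle\partial_pV,\nabla^2u\rangle+du(\partial_tV)+\Div_xV.
\end{equation}
Here $\Div_x$ is computed with $t$ fixed and $p$ parallel. For semiconvex or semiconcave $u$, Alexandrov's theorem shows that \eqref{div} is defined almost everywhere. We always mean this pointwise divergence.

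\begin{lemma}\label{parts}
Let $V$ be monotone and let $u$ be Lipschitz and semiconvex. Then $\Div V$ is bounded below, and for Lipschitz $\zeta\ge0$,
\[
\int\zeta\Div V\le-\int d\zeta(V).
\]
For semiconcave $u$, $\Div V$ is bounded above and the inequality is reversed.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\zeta$ is supported in a chart. The mollifications $u_j$ of $u$ have bounded gradients and Hessians bounded below. They converge to $u$ almost everywhere, along with two derivatives. By monotonicity, the divergences of $V(x,du_j,u_j)$ are uniformly bounded below. Integrate by parts and apply Fatou's lemma. The semiconcave case is symmetric.
\end{proof}

We now construct the fields. Let $\kappa=4n$. On either cotangent bundle, $D$ denotes the radial derivative $p\cdot\partial_p$. Put $E=\partial_pF$ and $\bar E=\partial_{\bar p}\bar F$, so that $p(E)=F$ and $\bar p(\bar E)=\bar F$.

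Mollifying $\rho$ at a scale proportional to $1/\lambda$ in charts gives a smooth function $R(x,\lambda)\ge c$, for $\lambda\ge1$, with
\begin{equation}\label{moll}
|R-\rho|+\lambda|\partial_\lambda R|+\lambda^{-1}|d_xR|\le C\lambda^{-\alpha}.
\end{equation}
Define $\bar R$ from $\bar\rho$ in the same way.

Next we express the cost as a function of $(y,\bar p)$. For large $r$, let $\sigma(r)$ be given by \eqref{param}, and consider the map
\[
(y,\omega,r)\longmapsto\bar p=r\bar P(y,\omega,\sigma(r)).
\]
It preserves $(y,\omega)$, and $\bar F(\bar p)=r\,b(y,\omega,\sigma(r))$ with $b$ smooth and positive. The quantities $\sigma$, $r\sigma'$ and $r^2\sigma''$ are $O(1/r)$ uniformly in $\e$. Hence there are $r_0,\lambda_0\ge1$, independent of $\e$, such that the map is injective on $\{r\ge r_0\}$ and the image of this set contains $\{\bar F\ge\lambda_0\}$. There $r$ becomes a smooth function of $(y,\bar p)$, comparable to $\bar F$, with
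\[
D\log r=1+O(1/r),\qquad D^2\log r=O(1/r),\qquad|\partial\log r|+|\partial D\log r|\le C.
\]
Here $\partial$ denotes derivatives in $(y,\omega)$ at fixed $\bar F$. Set
\[
\Lambda(y,\bar p)=\tfrac1qr^{-\alpha}-\e\log r.
\]
The derivatives of $\Lambda$ and $\beta$ with respect to $\log r$ are $-\beta$ and $-\alpha\beta_0$. Therefore
\begin{equation}\label{Lambda}
D\Lambda=-\beta+O(\beta/r),\qquad D^2\Lambda=\alpha\beta_0+O(\beta/r),\qquad|\partial\Lambda|+|\partial D\Lambda|\le C\beta.
\end{equation}

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Writing $t$ and $s$ for the values of the two potentials, define
\begin{align*}
Z&=e^{Kt}F^\kappa,&a&=R(x,F)\,DZ,&V&=\chi(F/\lambda_1)\,aE,\\
\bar Z&=e^{K(s+\Lambda)}\bar F^\kappa,&\bar a&=\bar R(y,\bar F)\,D\bar Z,&\bar V&=\chi(\bar F/\lambda_1)\,\bar a\bar E.
\end{align*}
The constants are chosen in the following order. First a small $\eta\in(0,1]$ is fixed in Lemma \ref{monotone}, and a large $K\ge1$ in Proposition \ref{key}. Then we take $\lambda_1\ge\lambda_0$ large and $\e_1>0$ small, so that
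\begin{equation}\label{small}
K\beta\le\eta\quad\text{on }\{\bar F\ge\lambda_1\}\text{ for all }\e\le\e_1.
\end{equation}
From now on $\e\le\e_1$. Until $K$ is fixed, $C$ and $O(\cdot)$ are independent of $\eta,K,\lambda_1$ and $\e$.

Put $m=\kappa-K\beta$, so that $3\le m\le\kappa$. We have
\[
D\bar Z=(\kappa+KD\Lambda)\bar Z,\qquad D^2\bar Z=\big((\kappa+KD\Lambda)^2+KD^2\Lambda\big)\bar Z.
\]
So \eqref{moll}, \eqref{Lambda} and \eqref{small} give, where $F\ge\lambda_1$ and $\bar F\ge\lambda_1$ respectively,
\begin{align}
a&=\rho Z\big(\kappa+O(F^{-\alpha})\big),&Da&=\rho Z\big(\kappa^2+O(F^{-\alpha})\big),\label{a}\\
\bar a&=\bar\rho\bar Z\big(m+O(r^{-\alpha})\big),&D\bar a&=\bar\rho\bar Z\big(m^2+K\alpha\beta_0+O(r^{-\alpha})\big).\label{abar}
\end{align}
In particular $0<a\le Da$ and $0<\bar a\le D\bar a$ when $\lambda_1$ is large. The same estimates give
\begin{equation}\label{horiz}
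|\partial_\omega\bar a|\le C\eta\,\bar a,\qquad|\Div_x(aE)|\le CF^{1-\alpha}Z,\qquad|\Div_y(\bar a\bar E)|\le C\bar F^{1-\alpha}\bar Z.
\end{equation}
For the last two, note that parallel transport changes the direction of a covector, and the logarithm of its norm, at a bounded rate.

\begin{lemma}\label{monotone}
If $\eta$ is small, then on $\{\bar F\ge\lambda_1\}$ the symmetric part of $\partial_{\bar p}(\bar a\bar E)$ equals $\bar\xi\otimes\bar\xi+\bar N$, where
\[
\bar p(\bar\xi)=\sqrt{\bar FD\bar a},\qquad\bar N\ge0,\qquad\bar N(\bar p,\cdot)=0,\qquad|\bar\xi|^2+|\bar N|\le C\bar Z/\bar F.
\]
The same holds without bars. The fields $V$ and $\bar V$ are monotone.
\end{lemma}

\begin{proof}
Write $\partial_{\bar p}\bar a=(D\bar a/\bar F)\bar E+w$. Then $\bar p(w)=0$, and $|w|\le C\eta\bar a/\bar F$ by \eqref{horiz}. Completing the square gives the decomposition with
\[
\bar\xi=\sqrt{\frac{D\bar a}{\bar F}}\Big(\bar E+\frac{\bar F}{2D\bar a}\,w\Big),\qquad\bar N=\bar a\,\partial^2_{\bar p}\bar F-\frac{\bar F}{4D\bar a}\,w\otimes w.
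\]
The kernel of $\partial^2_{\bar p}\bar F$ is spanned by $\bar p$, and its other eigenvalues are comparable to $1/\bar F$. The last term of $\bar N$ annihilates $\bar p$ and has norm at most $C\eta^2\bar a/\bar F$. So $\bar N\ge0$ for small $\eta$, and the other properties are immediate. On $X$ the computation is the same with $w=0$. Finally, the derivative of the cutoff contributes a nonnegative multiple of $E\otimes E$ or $\bar E\otimes\bar E$.
\end{proof}

\begin{proposition}\label{key}
Evaluate $V$ and $\bar V$ on the potentials $u_\e$ and $v_\e$ of Lemma \ref{bounded}. If $K$ is large, there are $c_*,C_*>0$, independent of $\e\le\e_1$, such that
\[
\frac{\Div V}{\rho}(x)-\frac{\Div\bar V}{\bar\rho}(y)\ge c_*r^\kappa-C_*\qquad\text{for $\pi_\e$-almost every }(x,y),
\]
where $r=f_\e'(\ell(x,y)^2/2)$.
\end{proposition}

\begin{proof}
The marginals are absolutely continuous, so we may assume that $u_\e$ and $v_\e$ are twice differentiable at $x$ and $y$. Lemma \ref{twopoint}(a) applies, with $f_\e''/r^2=-1/\beta$. Choose $r_1\ge r_0$, independent of $\e$, so that $r\ge r_1$ implies $F(p)\ge2\lambda_1$ and $\bar F(\bar p)\ge2\lambda_1$.

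Suppose first that $r\ge r_1$. The cutoffs equal one. The maximizing geodesic lies in the collar, so $F$ and $\bar F$ are comparable to $r$, and
\[
\Lambda(y,\bar p)=L_\e(x,y)=u_\e(x)-v_\e(y).
\]
Hence $\bar Z=Z(\bar F/F)^\kappa$. By \eqref{match} we have $\bar F/F=1+O(1/r)$, so with $W=FZ$,
\[
\bar F\bar Z=W(1+O(1/r)).
\]
We compare the three terms of \eqref{div} on the two sides.

For the Hessian terms, apply \eqref{hess} to the pair $(\xi/\sqrt\rho,\bar\xi/\sqrt{\bar\rho})$ from Lemma \ref{monotone}. The tensor $N$ is a sum of squares of vectors annihilated by $p$. Applying \eqref{hess} to each of these, paired with zero, gives $\langle N,\nabla^2u_\e\rangle\ge-Cr|N|\ge-CZ$. Likewise $\langle\bar N,\nabla^2v_\e\rangle\le CZ$. So the Hessian terms contribute at least
\[
-\frac1\beta\Big(\sqrt{FDa/\rho}-\sqrt{\bar FD\bar a/\bar\rho}\Big)^2-CZ.
\]
By \eqref{a} and \eqref{abar}, the difference of square roots is
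\[
\sqrt W\Big(\kappa-\sqrt{m^2+K\alpha\beta_0}+O(r^{-\alpha})\Big)=\sqrt W\,(K\beta-\vartheta),
\]
where
\[
\vartheta=\sqrt{m^2+K\alpha\beta_0}-m+O(r^{-\alpha}).
\]

Since $\partial_tV=KV$ and $\partial_s\bar V=K\bar V$, the middle terms of \eqref{div} contribute
\[
K\Big(\frac{Fa}{\rho}-\frac{\bar F\bar a}{\bar\rho}\Big)=W\big(K^2\beta+O(Kr^{-\alpha})\big).
\]
By \eqref{horiz}, the last terms are $O(Wr^{-\alpha})$. Also $Z\le CWr^{-\alpha}$, because $\alpha\le1$. Adding up,
\begin{equation}\label{sum}
\frac1W\Big(\frac{\Div V}{\rho}-\frac{\Div\bar V}{\bar\rho}\Big)\ge K^2\beta-\frac{(K\beta-\vartheta)^2}{\beta}-CKr^{-\alpha}
=\vartheta\Big(2K-\frac\vartheta\beta\Big)-CKr^{-\alpha}.
\end{equation}
As $3\le m\le\kappa$ and $K\alpha\beta_0\le1$,
\[
\frac{K\alpha\beta_0}{2\kappa+1}\le\sqrt{m^2+K\alpha\beta_0}-m\le\frac{K\alpha\beta_0}{6}.
\]
Recall that $\beta\ge\beta_0\ge r^{-\alpha}/2$. For large $K$ the error term in $\vartheta$ is therefore absorbed, and
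\[
\frac{K\alpha}{8\kappa+4}\,r^{-\alpha}\le\vartheta\le K\beta.
\]
The right side of \eqref{sum} is then at least
\[
\Big(\frac{\alpha K^2}{8\kappa+4}-CK\Big)r^{-\alpha}.
\]
Fix $K$ so that the bracket is at least one. Since $u_\e$ is uniformly bounded, $Wr^{-\alpha}\ge c_*r^{\kappa+1-\alpha}\ge c_*r^\kappa$.

Now suppose that $r<r_1$, and let constants depend on $K$ and $r_1$. Then $p$, $\bar p$, $u_\e$ and $v_\e$ are bounded, so the first derivatives of $V$ and $\bar V$ are bounded uniformly in $\e$. As $1/\beta\le2r^\alpha$, inequality \eqref{hess} gives $\nabla^2u_\e\ge-C$ and $\nabla^2v_\e\le C$. Monotonicity yields $\Div V\ge-C$ and $\Div\bar V\le C$, which suffices in this range.
\end{proof}

\begin{lemma}\label{away}
Let $u,v$ satisfy \eqref{dual}, with $u\in C^{0,3/4}(X)$. Then $\ell\ge\ell_0$ at every pair in $J$ where equality holds. Here $\ell_0>0$ depends only on the geometry, on $q$ and on the H\"older norm of $u$.
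\end{lemma}

\begin{proof}
Let $\gamma$ be a maximizing geodesic joining such a pair $(x,y)$. We may assume that $\sigma\le\sigma_0/2$. Take any $h>0$ in $[\sigma,\sigma_0/2]$. Increasing the collar coordinate $\sigma$ by $h$ gives a geodesic from a point $x'$ to the same $y$, with $d(x,x')\le Ch$. With $f_0(\sigma)=(2\sigma)^{q/2}/q$, concavity and \eqref{dual} give
\[
ch^{q/2}=f_0(2h)-f_0(h)\le f_0(\sigma+h)-f_0(\sigma)\le u(x')-u(x)\le Ch^{3/4}.
\]
Since $q/2<3/4$, all such $h$ are bounded below by a positive constant. Hence so is $\sigma$.
\end{proof}

\textbf{Proof of the equivalences in Theorem \ref{main}.} Assume (i). Lemma \ref{parts} with $\zeta=1$ gives
\begin{equation}\label{signs}
\int\Big(\frac{\Div V}{\rho}(x)-\frac{\Div\bar V}{\bar\rho}(y)\Big)d\pi_\e=\int_X\Div V-\int_Y\Div\bar V\le0.
\end{equation}
Proposition \ref{key} then shows that $\int r^\kappa\,d\pi_\e\le C_*/c_*$. We have $|du_\e|,|dv_\e|\le Cr$ almost everywhere for $\pi_\e$. So $u_\e$ and $v_\e$ are bounded in $W^{1,4n}$, and by Morrey's inequality in $C^{0,3/4}$.

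Along a sequence $\e\to0$, they converge uniformly to functions $u,v\in C^{0,3/4}$, and $\pi_\e$ converges weakly to a causal coupling $\pi$. By \eqref{approx}, inequality \eqref{dual} holds where $\ell>0$. It extends to $J$ because the interior of $\mathcal G$ is dense. Again by \eqref{approx},
\[
\int u\,d\mu-\int v\,d\nu=\lim\int L_\e\,d\pi_\e\le\int\frac{\ell^q}q\,d\pi.
\]
Thus $\pi$ is optimal and $(u,v)$ is a dual solution.

By Lemma \ref{away}, the equality set of \eqref{dual} lies in $\{\ell\ge\ell_0\}$. This is the definition of $q$-separation \cite[Definition 4.1]{McC}, and it gives (iii). The equality set contains $\spt\pi$, so it projects onto $X$ and onto $Y$. Lemma \ref{twopoint}(b) now gives (iv), with semiconvexity of $u$ and semiconcavity of $v$.

Next, (iv) implies (iii) by Lemma \ref{away}. An optimal coupling exists by compactness, so (iii) implies (i).

It remains to compare (i) and (ii). For compact $A\subset X$ put
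\[
A^\delta=\{y\in Y:\max_{x\in A}\ell(x,y)\ge\delta\}.
\]
By Strassen's theorem \cite{St}, there is a coupling supported in $\{\ell\ge\delta\}$ if and only if $\mu(A)\le\nu(A^\delta)$ for all compact $A$.

If (i) holds and $A\ne\emptyset$, then $A^\delta$ is a nonempty compact subset of the open set $I^+(A)\cap Y$. Unless this open set is all of $Y$, connectedness shows that the two sets differ by a nonempty open set. That set has positive measure, which gives (ii).

If (i) fails, choose compact $A_k$ with $\mu(A_k)>\nu(A_k^{1/k})$. After passing to a subsequence, $A_k$ has a nonempty Hausdorff limit $A$, and $\limsup\mu(A_k)\le\mu(A)$. Each compact subset of $I^+(A)\cap Y$ lies in $A_k^{1/k}$ for large $k$. Therefore $Y\not\subset I^+(A)$ and $\nu(I^+(A))\le\mu(A)$, so (ii) fails.\qed

\subsection{Sharpness of the exponent}

We prove the last assertion of Theorem \ref{main}. The construction refines the example of \cite{KS} by controlling the densities. First let $n=1$, and let $X,Y$ be the slices at times $0$ and $1$ in the product of $\R$ with a circle of length greater than $2$. On lifts with $|y-x|\le1$ the cost is $L(y-x)$, where
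\[
L(z)=\tfrac1q(1-z^2)^{q/2},\qquad\Phi(z):=-L'(z)=z(1-z^2)^{q/2-1}.
\]
The function $\Phi$ is odd and strictly increasing.

Choose a compactly supported function $z(x)\ge0$ with $|z'|<1$, equal to $1-|x|^{1+\alpha'}$ near $0$, and smooth and less than $1$ away from $0$. Near $0$, $\Phi(z(x))$ is comparable to $|x|^{-(1+\alpha')/(1+\alpha)}$. This is integrable because $\alpha'<\alpha$. Subtract from $z$ a long smooth bump with disjoint support, height at most $1/2$ and slope less than $1$, adjusted so that $\int\Phi(z)\,dx=0$. Then extend $z$ periodically, with a long period.

The map $T(x)=x+z(x)$ is a $C^{1,\alpha'}$ diffeomorphism of the circle. Let $\mu$ be uniform and let $\nu=T_\#\mu$, which has a positive $C^{0,\alpha'}$ density. For small $h>0$ the map $x\mapsto T(x-h)$ also pushes $\mu$ to $\nu$. Its displacement lies in $[-\frac12-h,1-h]$, so (i) holds.

Let $u$ be a primitive of $\Phi(z)$, which is periodic. For $y=T(x_0)$ and almost every $x$ with $|y-x|<1$,
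\[
\frac d{dx}\big(u(x)-L(y-x)\big)=\Phi(z(x))-\Phi(y-x)
\]
has the sign of $T(x)-T(x_0)$. So $u(x)-L(y-x)$ has its minimum at $x_0$. Calling this minimum $v(y)$, we obtain \eqref{dual} with equality on the graph of $T$. Hence $T$ is optimal. Its graph contains the null pair $(0,1)$, so (iii) fails.

For $n>1$, multiply by a flat torus with its uniform measure. Motion in the new factor only decreases $\ell$. The same $u,v$ therefore show that $T\times\mathrm{id}$ is optimal.\qed

\section{The relativistic heat cost}

Brenier's cost in Euclidean space is, up to constants, the case $q=1$ of
\[
c_\tau(x,y)=-\tfrac1q\big(\tau^2-|x-y|^2\big)^{q/2}\ \text{ for }|x-y|\le\tau,\qquad c_\tau=+\infty\ \text{ otherwise}.
\]
McCann and Puel \cite{MP} used it on convex domains to construct solutions of the relativistic heat equation. The time $\tau$ is called supercritical if some coupling has $|x-y|\le\tau'<\tau$ on its support. By \cite{BPP,LPZ}, the optimal plan then gives no mass to $\{|x-y|=\tau\}$. For regular densities we can replace this by a uniform bound, up to the boundary of the domain.

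\begin{theorem}
Let $\Omega\subset\R^n$ be bounded, open and convex. Let $\mu,\nu$ be probability measures with positive densities in $C^{0,\alpha}(\overline\Omega)$, where $\alpha=q/(2-q)$. If $\tau$ is supercritical, then there is $\tau_0<\tau$ such that every optimal plan for $c_\tau$ is supported in $\{|x-y|\le\tau_0\}$. The dual problem has a Lipschitz solution.
\end{theorem}

\begin{proof}
Take $X=\{0\}\times\overline\Omega$ and $Y=\{\tau\}\times\overline\Omega$ in Minkowski space. Define $\mathcal G$ and the fields using the full time slices, after extending the densities as positive H\"older functions. Here $P=\bar P=y-x$ and $F=\bar F=|\cdot|$. By translation invariance, all geometric constants are uniform.

Lemma \ref{bounded} holds with balls relative to $\overline\Omega$. The potentials are Lipschitz on $\overline\Omega$ by \eqref{conj}, and the proof of Lemma \ref{twopoint} applies at interior points. Proposition \ref{key} is pointwise and is unchanged. Only \eqref{signs} needs a new argument.

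Fix $\e$. The distance $d$ to $\partial\Omega$ is concave on $\overline\Omega$. So for $\pi_\e$-almost every $(x,y)$,
\[
\nabla d(x)\cdot(y-x)\ge-d(x),\qquad\nabla d(y)\cdot(y-x)\le d(y).
\]
At such a pair, $V$ and $\bar V$ are nonnegative multiples of $y-x$, with coefficients bounded by a constant $C_\e$. Lemma \ref{parts} with $\zeta_h=\min\{(d-h)_+/h,\,1\}$ gives
\[
\int\zeta_h\Div V\le2C_\e|\{d<2h\}|,\qquad\int\zeta_h\Div\bar V\ge-2C_\e|\{d<2h\}|.
\]
Letting $h\to0$ proves \eqref{signs}.

Morrey's inequality holds on $\Omega$. Moving $x$ along the segment toward $y$ keeps it in $\overline\Omega$, and increases $\sigma$ at a rate at least $\tau/2$ while $|y-x|\ge\tau/2$. This shows that timelike pairs are dense in $J$, and it supplies the point $x'$ in Lemma \ref{away}. As before we obtain a dual solution whose equality set lies in $\{\ell\ge\ell_0\}$. Each potential then has, at every point, a support function with uniformly bounded gradient, so it is Lipschitz on the convex set $\overline\Omega$.
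\end{proof}

\end{document}
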